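\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof of the presentations of some K\"ahler groups]{A short proof of the finite presentations for K\"ahler groups with arbitrary finiteness properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Llosa Isenrich's presentations for the K\"ahler groups of Dimca, Papadima and Suciu. Two semidirect products with $\ZZ$ replace both the 1-2-3 Theorem and the Tietze computations of the original proof.
\end{abstract}

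\maketitle

\section{Introduction}

The fundamental groups of compact K\"ahler manifolds are called \textit{K\"ahler groups}; the book \cite{ABCKT} surveys their theory. They are all finitely presented, but they need not satisfy the higher finiteness conditions. Recall that \textit{type $\mathcal{F}_r$} means the existence of a classifying space with finitely many cells of dimension at most $r$. For each $r\geq 3$, Dimca, Papadima and Suciu \cite{DPS} found K\"ahler groups which are of type $\mathcal{F}_{r-1}$ and fail to be of type $\mathcal{F}_r$.

In response to a question of Suciu, Llosa Isenrich \cite{Llo} wrote down finite presentations for a family of these groups. The purpose of this note is to give a simpler proof of his theorem, for the same presentations and for all $r\geq 3$.

Throughout, $[u,v]=uvu^{-1}v^{-1}$, and the indices $i,j$ run over $\{1,2\}$. The presentations involve the words
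\begin{gather*}
h_i^{(k)}=c_ig_i^{(k)},\qquad V_{i,j}=d^{\,i-j},\qquad W_{i,j}=f_i^{(2)}c_j^{-1}(f_i^{(2)})^{-1}d^{\,i-j}c_j,\\
S^{(k)}=(f_1^{(k)})^{-1}(f_2^{(k)})^{-1}d f_1^{(k)}f_2^{(k)},\qquad
T^{(k)}=(h_1^{(k)})^{-1}(h_2^{(k)})^{-1}d\, h_1^{(k)}h_2^{(k)}.
\end{gather*}

\begin{theorem}[{Llosa Isenrich \cite[Theorem 1.1]{Llo}}]
\label{thmMain}
For every $r\geq 3$ the group $K_r$ defined below is a K\"ahler group which is of type $\mathcal{F}_{r-1}$ and is not of type $\mathcal{F}_r$.

If $r\geq 4$, then $K_r$ has generators $c_i,d,f_i^{(k)},g_i^{(k)}$ and the following relations, where $2\leq k,l\leq r$, $k\neq l$ and $\eps=\pm1$:
\begin{gather}
(f_i^{(k)})^{\eps}z(f_i^{(k)})^{-\eps}=(f_i^{(l)})^{\eps}z(f_i^{(l)})^{-\eps}\quad\text{for } z\in\{c_1,c_2,d\},\tag{R1}\label{R1}\\
[f_i^{(k)},f_j^{(l)}]=V_{i,j},\tag{R2}\label{R2}\\
[f_i^{(k)},g_j^{(l)}]=W_{i,j},\tag{R3}\label{R3}\\
[c_ig_i^{(k)},c_jg_j^{(l)}]=V_{i,j},\tag{R4}\label{R4}\\
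[c_i,g_j^{(k)}]\,[c_j^{-1}f_j^{(k)},c_i]=1,\tag{R5}\label{R5}\\
d^{-1}c_1^{-1}f_1^{(k)}c_2^{-1}(f_1^{(k)})^{-1}d^{-1}f_2^{(k)}c_1(f_2^{(k)})^{-1}c_2=1,\tag{R6}\label{R6}\\
S^{(k)}T^{(k)}=1,\tag{R7}\label{R7}\\
[[f_1^{(r)},f_2^{(r)}],d]=1.\tag{R8}\label{R8}
\end{gather}

The group $K_3$ has generators $x_i=f_i^{(3)}$, $A=\{c_i,d,f_i^{(2)},g_i^{(2)}\}$ and $B=\{e_1,e_2,\delta\}$. Its relations are \eqref{R1}--\eqref{R3} for $(k,l)=(3,2)$, \eqref{R5}--\eqref{R7} for $k=2$, and
\begin{gather}
[x_1,x_2]\,\delta d=1,\qquad [u,v]=1\quad\text{for } u\in A,\ v\in B,\tag{R9}\label{R9}\\
\delta^{-2}x_2x_1\left[(x_1e_1)^{-1},(x_2e_2)^{-1}\right]x_2^{-1}x_1^{-1}=1.\tag{R10}\label{R10}
\end{gather}
\end{theorem}

In \cite{Llo} our $V_{i,j}$, $W_{i,j}$ and $e_i$ are called $V_{i,j,1}$, $W_{i,j,1}$ and $c_i^{(3)}$. In the definition of $T^{(k)}$ given there, one letter $c_1$ is misprinted as $c_1^{(k)}$.

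The theorem asserts that $K_r$ has the properties of a certain subgroup $K$ of a product of $r$ surface groups, and the task is to prove that $K_r\cong K$. The proof in \cite{Llo} finds generators for $K$, rewrites the presentation of the ambient product in terms of them, and applies the algorithms behind the 1-2-3 Theorem of Baumslag, Bridson, Miller and Short \cite{BBMS} and of Bridson, Howie, Miller and Short \cite{BHMS}. Those algorithms rest on an analysis of identity sequences. For $r\geq 4$ a long series of Tietze transformations then brings their output into the form above.

We work in $K_r$ from the start. The generators which do not involve the last factor generate a normal subgroup $M$, and $K_r/M$ is visibly a surface group. We enlarge $M$ to a group $(M\rtimes\ZZ)\rtimes\ZZ$, in which the defining relations of the product of the first $r-1$ surface groups can be read off. This shows that $M$ embeds in that product, and the theorem follows. The only result we quote is the theorem of \cite{DPS} on the geometry and finiteness properties of $K$. It plays the same role in \cite{Llo}, and it says nothing about explicit generators or relations.

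The argument also shows that some of the relations are superfluous.

\begin{corollary}
The relation \eqref{R8}, the relations \eqref{R1} with $\eps=-1$ and the relations \eqref{R6} with $k\geq 3$ can all be deleted without changing $K_r$.
\end{corollary}

\begin{proof}
Let $K_r'$ be the group obtained by deleting them. These relations are verified in Lemma \ref{lemPsi} and are never used. Our proof therefore shows equally that the composite $K_r'\twoheadrightarrow K_r\to K$ is an isomorphism.
\end{proof}

Several ingredients come from earlier work. The map $\psi\colon K_r\to K$ and the substitutions which reverse it are those of \cite{Llo}, where a spare index is also exploited for $r\geq 4$. The subgroup $M$ corresponds to the subgroup $N_A$ in the proof of \cite[Theorem 2.2]{BHMS}. The idea of checking a presentation of a kernel by forming a semidirect product with $\ZZ$ and comparing it with the ambient group was used by Dicks and Leary \cite{DL} for Bestvina--Brady groups. The extension by $\ZZ^2$ that we build is a case of classical extension theory. What is new here is the observation that the automorphisms needed for it are already present in $K_r$, as conjugations on $M$, so that no relator has to be checked to define them. For presentations of related kernels by other methods see \cite{Dis,ABILM} (products of free groups) and \cite{Roy} (right-angled Artin groups).

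The note is organised as follows. Section \ref{secDPS} describes the group $K$. In Section \ref{secPre} we rewrite the relations and define $\psi$. Section \ref{secExt} contains the main step, which identifies the subgroup $M$, and in Section \ref{secProof} we deduce Theorem \ref{thmMain}.

\section{The groups of Dimca, Papadima and Suciu}
\label{secDPS}

Cut an elliptic curve $E$ open along an embedded arc, and glue two copies of the resulting one-holed torus crosswise along the cuts. This gives a double cover $\alpha\colon\Sigma\to E$ of genus two, branched over the ends of the arc. We give $\Sigma$ the complex structure which makes $\alpha$ holomorphic, and take a ramification point as base point.

Choose free generators $a_1,a_2$ for the fundamental group of the first copy such that $[a_1,a_2]$ is its oriented boundary, and let $b_1,b_2$ be the corresponding loops in the second copy. By van Kampen's theorem,
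\[
\Gamma:=\pi_1\Sigma=\langle a_1,a_2,b_1,b_2\mid [a_1,a_2][b_1,b_2]\rangle .
\]
Moreover $\alpha_*(a_i)=\alpha_*(b_i)=\mu_i$, where $\mu_1,\mu_2$ is a basis of $\pi_1E\cong\ZZ^2$.

Let $G=\Gamma^r$, and write $a_i^{(k)},b_i^{(k)}$ for the generators of its $k$-th factor. The map $F\colon\Sigma^r\to E$, $F(p_1,\dots,p_r)=\alpha(p_1)+\dots+\alpha(p_r)$, induces the homomorphism
\[
\phi\colon G\to\ZZ^2,\qquad a_i^{(k)},b_i^{(k)}\mapsto\mu_i .
\]
We put $K=\ker\phi$. The following is \cite[Theorems A and C(2)]{DPS} for the maps constructed in \cite[Section 4]{DPS}, of which $F$ is one.

\begin{theorem}[Dimca, Papadima and Suciu]
\label{thmDPS}
Let $r\geq3$. The generic fibre of $F$ is a connected smooth projective variety whose fundamental group is isomorphic to $K$. This group is of type $\mathcal{F}_{r-1}$ and is not of type $FP_r$, hence not of type $\mathcal{F}_r$.
\end{theorem}

It remains to prove that $K_r\cong K$. From now on we fix $r\geq 3$.

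\section{Preliminary results}
\label{secPre}

We say that two group elements $u,v$ \textit{act alike} on $z$ if $uzu^{-1}=vzv^{-1}$. This means that $[u,z]=[v,z]$, or equivalently that $u^{-1}v$ commutes with $z$. Elements which act alike on a set act alike on the subgroup it generates.

Put $x_i=f_i^{(r)}$. If $r=3$, put also $h_i^{(3)}=x_ie_i$. Then $K_r$ is generated by $c_1,c_2,d$ and the sets
\[
Y_k=\{f_1^{(k)},f_2^{(k)},h_1^{(k)},h_2^{(k)}\},\qquad 2\leq k\leq r;
\]
for $r=3$ this uses $\delta=[x_2,x_1]d^{-1}$. The notation $y_i\in Y_k$ will mean that $y_i$ is $f_i^{(k)}$ or $h_i^{(k)}$.

\begin{lemma}
\label{lemRel}
In $K_r$ we have
\begin{gather}
[y_i,z_j]=d^{\,i-j}\quad\text{for } y_i\in Y_k,\ z_j\in Y_l,\ k\neq l,\label{eqComm}\\
y_i\text{ and }x_i\text{ act alike on }c_1,c_2\quad\text{for } y_i\in Y_k.\label{eqAlike}
\end{gather}
Conversely, \eqref{R1}, \eqref{eqComm} and \eqref{eqAlike} imply the relations \eqref{R2}--\eqref{R5} of $K_r$.
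\end{lemma}

\begin{proof}
By \eqref{R1} we may replace $f_i^{(2)}$ by $f_i^{(k)}$ in $W_{i,j}$. Since $g_j^{(l)}=c_j^{-1}h_j^{(l)}$, the identity $[f,c^{-1}h]=fc^{-1}f^{-1}[f,h]\,c$ then shows that \eqref{R3} is equivalent to $[f_i^{(k)},h_j^{(l)}]=d^{\,i-j}$. Together with \eqref{R2} and \eqref{R4} this is \eqref{eqComm}.

The relation \eqref{R5} says that $g_j^{(k)}$ and $c_j^{-1}f_j^{(k)}$ act alike on $c_i$. Equivalently, $h_j^{(k)}$ and $f_j^{(k)}$ act alike on $c_i$. Given \eqref{R1}, this is \eqref{eqAlike}.

For $r=3$ we have not yet covered the instances involving $h_i^{(3)}=x_ie_i$. They follow from those involving $x_i$, because $e_i$ commutes with $A$.
\end{proof}

The next lemma recognises \eqref{R6}, \eqref{R7} and \eqref{R10} as surface relations.

\begin{lemma}
\label{lemId}
Let $t_i,c_i,u_i$ be elements of any group, and let $d=[t_2,t_1]$, so that $[t_i,t_j]=d^{\,i-j}$.
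\begin{enumerate}
\item $d^{-1}c_1^{-1}t_1c_2^{-1}t_1^{-1}d^{-1}t_2c_1t_2^{-1}c_2=[t_1,t_2]\,[c_1^{-1}t_1,c_2^{-1}t_2]$.
\item If $u_1,u_2$ commute with $t_1,t_2$ and $y_i=t_iu_i^{-1}$, then $y_1^{-1}y_2^{-1}d\,y_1y_2=[u_1,u_2]$.
\item $d^{-2}t_2t_1[u_1,u_2]t_2^{-1}t_1^{-1}$ is conjugate to $[t_1^{-1},t_2^{-1}][u_1,u_2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use $t_1^{-1}d^{-1}t_2=t_2t_1^{-1}$ for (1), $t_1^{-1}t_2^{-1}d\,t_1t_2=1$ for (2), and $d^{-2}t_2t_1=t_1t_2[t_1^{-1},t_2^{-1}]$ for (3).
\end{proof}

\begin{lemma}
\label{lemPsi}
There is a homomorphism $\psi\colon K_r\to K$ with
\[
c_i\mapsto a_i^{(1)}(b_i^{(1)})^{-1},\quad d\mapsto[a_2^{(1)},a_1^{(1)}],\quad
f_i^{(k)}\mapsto a_i^{(1)}(a_i^{(k)})^{-1},\quad h_i^{(k)}\mapsto a_i^{(1)}(b_i^{(k)})^{-1}.
\]
\end{lemma}

\begin{proof}
We send $g_i^{(k)}$ to $b_i^{(1)}(b_i^{(k)})^{-1}$. For $r=3$ we send $e_i$ to $a_i^{(3)}(b_i^{(3)})^{-1}$ and $\delta$ to $[(a_2^{(3)})^{-1},(a_1^{(3)})^{-1}]$. All of these elements lie in $K$, and we have to check the relations.

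Put $t_i=a_i^{(1)}$. The images of $c_1,c_2,d$ lie in the first factor of $G$, and the image of $y_i\in Y_k$ is $t_i$ times an element of the $k$-th factor. This gives \eqref{R1}, \eqref{R8}, \eqref{eqComm} and \eqref{eqAlike}, and hence \eqref{R2}--\eqref{R5}. By Lemma \ref{lemId}(1) and (2), the left sides of \eqref{R6} and \eqref{R7} become the surface relators of the first and the $k$-th factor.

For $r=3$, the relations \eqref{R9} hold because $A$ maps to the first two factors, $B$ maps to the third, and $[x_2,x_1]$ has the same image as $\delta d$. The left side of \eqref{R10} has first coordinate $a_2a_1[a_1^{-1},a_2^{-1}]a_2^{-1}a_1^{-1}=1$ and trivial second coordinate. By Lemma \ref{lemId}(3), applied to $t_i=a_i^{-1}$ and $u_i=b_i$, its third coordinate is conjugate to $[a_1,a_2][b_1,b_2]=1$.
\end{proof}

\section{Construction of an extension}
\label{secExt}

Let $G'\leq G$ be the product of the first $r-1$ factors, and let
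\[
M=\langle c_1,c_2,d,Y_2,\dots,Y_{r-1}\rangle\leq K_r .
\]
Clearly $\psi(M)\leq K\cap G'$.

\begin{lemma}
\label{lemM}
The subgroup $M$ is normal in $K_r$, and $[x_2,x_1]$ and $d$ act alike on $M$.
\end{lemma}

\begin{proof}
For $2\leq k\leq r-1$ let $M_k=\langle c_1,c_2,d,Y_k\rangle$. These subgroups generate $M$. By \eqref{R1} and \eqref{eqComm},
\[
x_izx_i^{-1}=f_i^{(k)}z(f_i^{(k)})^{-1}\quad(z\in\{c_1,c_2,d\}),\qquad
x_iy_jx_i^{-1}=d^{\,i-j}y_j\quad(y_j\in Y_k).
\]
So $x_iM_kx_i^{-1}$ is a subgroup of $M_k$. It contains $f_i^{(k)}$ by the second formula, hence $c_1,c_2,d$ by the first, and hence all of $Y_k$ by the second. Thus $x_i$ normalises each $M_k$, and therefore $M$.

If $r=3$, then $B$ centralises $M=\langle A\rangle$ and $[x_2,x_1]=\delta d$, which proves both claims.

Let $r\geq4$. By Lemma \ref{lemRel}, $h_i^{(r)}$ and $x_i$ act alike on $c_1,c_2,Y_2,\dots,Y_{r-1}$. These elements generate $M$, since $d=[f_2^{(2)},f_1^{(3)}]$. Hence $M$ is normal. Now fix $k$ and choose $l\neq k$ with $2\leq l\leq r-1$. By \eqref{R1} and \eqref{eqComm}, $x_1$ and $f_1^{(l)}$ act alike on $M_k$, so they induce the same automorphism of $M_k$. It follows that $[x_2,x_1]$ induces the same automorphism of $M_k$ as $[x_2,f_1^{(l)}]=d$.
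\end{proof}

\begin{proposition}
\label{propM}
The map $\psi$ restricts to an isomorphism $M\to K\cap G'$.
\end{proposition}

\begin{proof}
We first embed $M$ in a group $L$ containing elements $t_1,t_2$ such that
\begin{equation}
t_imt_i^{-1}=x_imx_i^{-1}\quad(m\in M),\qquad [t_2,t_1]=d.
\label{eqL}
\end{equation}
Let $\xi_i$ be the automorphism of $M$ given by conjugation by $x_i$, and form $L_1=M\rtimes_{\xi_1}\langle t_1\rangle$ with $\langle t_1\rangle\cong\ZZ$. Lemma \ref{lemM} gives
\[
\xi_2(\xi_1(m))=(dt_1)\,\xi_2(m)\,(dt_1)^{-1}\qquad(m\in M).
\]
This is exactly the condition for $\xi_2$ to extend to an endomorphism of $L_1$ with $t_1\mapsto dt_1$. The extension is bijective on $M$ and on $L_1/M$, so it is an automorphism. Let $L=L_1\rtimes\langle t_2\rangle$ be the corresponding semidirect product with $\ZZ$. Then \eqref{eqL} holds.

Next we define a homomorphism $\theta\colon G'\to L$ by
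\[
a_i^{(1)}\mapsto t_i,\quad b_i^{(1)}\mapsto c_i^{-1}t_i,\quad
a_i^{(k)}\mapsto(f_i^{(k)})^{-1}t_i,\quad b_i^{(k)}\mapsto(h_i^{(k)})^{-1}t_i\qquad(2\leq k\leq r-1).
\]
To check the relations of $G'$, let $y_i\in Y_k$ and $z_j\in Y_l$, where $2\leq k,l\leq r-1$ and $k\neq l$. Since $t_1,t_2$ act on $M$ as $x_1,x_2$ do, Lemma \ref{lemRel} gives
\[
[y_i,c_j]=[t_i,c_j],\qquad [y_i,t_j]=d^{\,i-j}=[t_i,t_j],\qquad [y_i,z_j]=d^{\,i-j}=[t_i,z_j].
\]
(For $r=3$ there is no such $l$, and only the first two formulas are needed.) So $y_i^{-1}t_i$ commutes with $c_j$, $t_j$ and $z_j$. Hence generators from different factors of $G'$ have commuting images. By Lemma \ref{lemId}(2) with $u_i=y_i^{-1}t_i$, the surface relator of the $k$-th factor maps to $S^{(k)}T^{(k)}=1$. As $t_i$ and $f_i^{(2)}$ act alike on $c_1,c_2$, Lemma \ref{lemId}(1) shows that the surface relator of the first factor maps to the left side of \eqref{R6} with $k=2$. Thus $\theta$ is well defined.

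The composite $\theta\circ\psi|_M$ fixes every generator of $M$, so it is the inclusion of $M$ in $L$. Therefore $\psi|_M$ is injective.

Finally, $\psi(M)\leq G'$ is normalised by $\psi(x_i)=a_i^{(1)}(a_i^{(r)})^{-1}$, and hence by $a_i^{(1)}$. It generates $G'$ together with $a_1^{(1)},a_2^{(1)}$, and it contains their commutator. So every element of $G'$ has the form $\psi(m)(a_1^{(1)})^{n_1}(a_2^{(1)})^{n_2}$ with $m\in M$. Such an element lies in $K$ only if $n_1=n_2=0$. Hence $\psi(M)=K\cap G'$.
\end{proof}

\section{Proof of Theorem \ref{thmMain}}
\label{secProof}

Let $p\colon G\to\Gamma$ be the projection to the last factor, so that $\ker p=G'$. Then $p\circ\psi$ induces a homomorphism
\[
\overline{\psi}\colon K_r/M\to\Gamma,\qquad (f_i^{(r)})^{-1}\mapsto a_i,\quad (h_i^{(r)})^{-1}\mapsto b_i .
\]
The four elements $(f_i^{(r)})^{-1}$, $(h_i^{(r)})^{-1}$ generate $K_r/M$, and in this quotient they satisfy
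\[
\left[(f_1^{(r)})^{-1},(f_2^{(r)})^{-1}\right]\left[(h_1^{(r)})^{-1},(h_2^{(r)})^{-1}\right]=1 .
\]
For $r\geq4$ this is \eqref{R7} with $k=r$, because $d\in M$. For $r=3$ we have $\delta=[x_2,x_1]$ modulo $M$, and it follows from \eqref{R10} and Lemma \ref{lemId}(3). So $a_i\mapsto(f_i^{(r)})^{-1}$, $b_i\mapsto(h_i^{(r)})^{-1}$ defines an inverse of $\overline{\psi}$.

Thus $\psi$ induces an isomorphism $K_r/M\to K/(K\cap G')\cong\Gamma$, and by Proposition \ref{propM} it restricts to an isomorphism $M\to K\cap G'$. Hence $\psi\colon K_r\to K$ is an isomorphism. Smooth projective varieties are compact K\"ahler manifolds, so Theorem \ref{thmDPS} gives all the asserted properties of $K_r$. \qed

\end{document}
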